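\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,yhmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\w}[1]{\wideparen{#1}}
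\newcommand{\ov}[1]{\overline{#1}}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}
\title[Bernstein's inequality and symplectic leaves]{Coadmissible modules on rigid analytic spaces:\\ Bernstein's inequality and symplectic leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Bernstein's inequality for every Lie algebroid on a smooth rigid analytic space: the dimension of a coadmissible module is at least half the dimension of each symplectic leaf meeting its characteristic cone. For the tangent sheaf this is the inequality of Ardakov, Bode and Wadsley. For semisimple Lie algebras and $p$-adic groups we obtain the canonical dimension estimate of Ardakov and Wadsley without any restriction on $p$.

We also show that integrable connections extend across closed analytic subsets of codimension at least two, so that their higher direct images from the complement of such a subset are always coadmissible and weakly holonomic.
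\end{abstract}
\maketitle

\section{Introduction}
Fix a field $K$ of characteristic zero which is complete for a discrete valuation, with ring of integers $R$, uniformiser $\pi$ and residue field $\kappa$. Put $\varpi=|p|^{1/(p-1)}$ if $\kappa$ has characteristic $p>0$, and $\varpi=1$ otherwise.

In \cite{ABW}, Ardakov, Bode and Wadsley attached a dimension $d(M)$ to each coadmissible module $M$ over the completed enveloping algebra $\w{U(L)}$ of a Lie algebroid $L$ on a smooth rigid analytic $K$-space $X$. Their Theorem A bounds this dimension from below in one case, that of the tangent sheaf: non-zero coadmissible $\w{\D}$-modules satisfy $d(M)\geq \dim X$. Our main aim is to establish the lower bound for all Lie algebroids.

The algebraic theory shows what to expect. The dual bundle $L^*$ of a Lie algebroid on a smooth complex variety is a Poisson variety. Write $\rk(\xi)$ for the rank of its bracket at $\xi$, which is the dimension of the symplectic leaf through $\xi$. Gabber's involutivity theorem \cite{Gabber} implies that a coherent $U(L)$-module $M$, with characteristic variety $\Ch(M)$, satisfies
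\begin{equation*}
d(M)\geq \tfrac12\rk(\xi)\quad\text{for all }\xi\in \Ch(M).\tag{$*$}
\end{equation*}
For the tangent sheaf this is Bernstein's inequality. For a semisimple Lie algebra it gives Smith's theorem \cite{Smith}: if $2\rho$ is the least dimension of a non-zero coadjoint orbit, then $d(M)=0$ or $d(M)\geq\rho$.

The dimension of a coadmissible module is that of a variety over $\kappa$, and involutivity fails in characteristic $p$. The known $p$-adic cases of $(*)$ are therefore obtained by reduction to completed Weyl algebras, which were treated in \cite[\S 7.4]{AW13}. In \cite{ABW} the reduction uses Kashiwara's equivalence. Bode has since extended the result to non-discrete valuations and proved Auslander regularity \cite{Bode1,Bode2}, and Schmidt and Vu have studied an equivariant version \cite{SV}. For semisimple Lie algebras the reduction uses Beilinson--Bernstein localisation, and $p$ is required to be a very good prime: see \cite[Theorem 9.10]{AW13} and \cite[Theorem 2.5]{ArdICM}, and \cite{Schmidt,AJ} for distribution algebras.

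To state $(*)$ in general we need a substitute for the characteristic variety. Let $\w{U(L)}=\varprojlim U_n$ be the usual presentation. We say that a symbol of degree $i$ vanishes on $M$ if a lift of it has spectral radius $o(|\pi|^{-ni})$ on $U_n\otimes M$. The common zeros of these symbols form the \emph{characteristic cone} $\Ch(M)\subseteq L^*$. For the completion of a finitely generated $U(L)$-module it is the usual characteristic variety (Lemma \ref{cone}).

\begin{MainThm}\label{thmA}
Let $X=\Sp A$ be a smooth affinoid $K$-space, let $L$ be a $(K,A)$-Lie algebra admitting a smooth Lie lattice, and let $M$ be a non-zero coadmissible $\w{U(L)}$-module.
\begin{enumerate}[(i)]
\item The cone $\Ch(M)$ is non-empty, and $d(M)\geq\frac12\rk(\xi)$ for all $\xi\in\Ch(M)$.
\item If the anchor map has rank at least $\rho$ at every point of $X$, then $d(M)\geq\rho$.
\item Suppose that $A=K$ and that $L$ is semisimple, and let $2\rho$ be the least dimension of a non-zero coadjoint orbit over $\ov{K}$. Then $d(M)=0$ or $d(M)\geq\rho$.
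\end{enumerate}
\end{MainThm}

Every Lie algebroid admits smooth Lie lattices locally, and $d$ is computed locally. Part (ii) contains \cite[Theorem A.(ii)]{ABW}, with a new proof. Part (iii) has no hypothesis on $\kappa$, and neither does its analogue for distribution algebras (Corollary \ref{groups}). The bound in (i) is sharp. It would not follow from an involutivity theorem for $\Ch(M)$, because $d(M)$ can be smaller than $\dim\Ch(M)$; see \S\ref{sharp}.

We deduce Theorem \ref{thmA} from a result on arbitrary $\pi$-adic quantisations. For $0\neq\hbar\in\pi R$, call an $R$-algebra $\Lambda$ \emph{$\hbar$-commutative} if it is $\pi$-adically complete and $\pi$-torsionfree, $[\Lambda,\Lambda]\subseteq\hbar\Lambda$, and $\Lambda/\pi\Lambda$ is a finitely generated $\kappa$-algebra. The operation $\{a,b\}=\hbar^{-1}[a,b]$ induces Poisson brackets on $\Lambda/\hbar\Lambda$ and $\Lambda/\pi\Lambda$. An \emph{$m$-minor} is an element of $\Lambda$ whose class modulo $\hbar$ is $\det(\{z_i,y_j\})_{1\leq i,j\leq m}$ for some $z_i,y_j\in\Lambda$. The support $\Supp N$ of a finitely generated $\Lambda_K$-module is the support of the reduction modulo $\pi$ of a lattice in $N$.

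\begin{MainThm}\label{thmB}
Let $\Lambda$ be $\hbar$-commutative with $|\hbar|<\varpi$, and let $N$ be a non-zero finitely generated $\Lambda_K$-module.
\begin{enumerate}[(i)]
\item At each of its closed points, $\Supp N$ has dimension at least half the rank of the Poisson bracket of $\Lambda/\pi\Lambda$.
\item If $m>2\dim\Supp N$, then every $m$-minor has spectral radius at most $(|\hbar|/\varpi)^{1/3}$ on $N$.
\end{enumerate}
\end{MainThm}

The range of $\hbar$ is optimal, as (i) fails for $|\hbar|=|p|^{1/(p-1)}$. Part (ii) detects minors which vanish modulo $\pi$, and this is what removes the restrictions on $p$. The proof borrows from Joseph's proof of Bernstein's inequality for the Weyl algebra (see \cite[Chapter 9]{Coutinho}) the idea of counting operators inside a space of linear maps. If $N$ is too small, counting produces polynomials in the $y_j$ whose norms decay faster than exponentially in the degree. An estimate for their derivatives shows that this cannot happen.

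Our last result concerns \cite[Theorem C]{ABW}. That theorem says that $\mathrm{R}^ij_*(\M|_U)$ is coadmissible and weakly holonomic whenever $j\colon U\to X$ is a Zariski open embedding and $\M$ is an integrable connection on all of $X$. For connections given only on $U$ it fails already on the punctured disc \cite{BB}, although coadmissibility holds for Gauss--Manin connections \cite{BW}. We show that the failure is confined to codimension one.

\begin{MainThm}\label{thmC}
Let $X$ be a smooth rigid analytic $K$-space, and let $j\colon U\to X$ be the complement of a closed analytic subset of codimension at least two. Then every integrable connection $\M$ on $U$ extends uniquely to $X$. Hence all the $\w{\D}_X$-modules $\mathrm{R}^ij_*\M$ are coadmissible and weakly holonomic.
\end{MainThm}

No regularity or meromorphy is assumed. The proof is a form of Dwork's transfer principle with parameters. Related purity theorems are known for finite \'etale covers \cite{Hansen} and for overconvergence of isocrystals \cite{Shiho}.

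We do not treat non-discrete valuations, and we do not know whether $\Ch(M)$ is always involutive.

\subsection*{Structure of the paper}
Section 2 collects basic facts about $\hbar$-commutative algebras, and section 3 proves Theorem \ref{thmB}. In section 4 we define the characteristic cone and prove Theorem \ref{thmA}. Section 5 contains the examples showing sharpness. Section 6 proves Theorem \ref{thmC} and is independent of the others.

\subsection*{Convention}
Rigid spaces are quasi-separated, and smooth ones are taken to be equidimensional. Seminorms are non-archimedean $K$-seminorms. An integrable connection is a vector bundle of finite rank with a flat connection.

\subsection*{Notation}
For an $R$-module $V$ we put $V_K=V\otimes_RK$ and $\ov{V}=V/\pi V$. The grade $j(N)$ of a module over a ring $S$ is the least $i$ with $\Ext^i_S(N,S)\neq0$.

\section{Basic theory of $\hbar$-commutative algebras}
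In this section and the next, $\Lambda$ is an $\hbar$-commutative algebra. It is Noetherian on both sides, because it is complete and $\gr\Lambda$ is a polynomial ring over $\ov\Lambda$.

\subsection{Supports and grades}\label{grade}
Let $N$ be a finitely generated $\Lambda_K$-module. A \emph{lattice} in $N$ is a finitely generated $\Lambda$-submodule $N^\circ$ which spans $N$. It is the unit ball of a Banach norm on $N$, and different lattices give equivalent norms. Thus the spectral radius
\[
\sigma_N(\lambda)=\lim_{i\to\infty}\|\lambda^i\colon N\to N\|^{1/i}
\]
of an element $\lambda\in\Lambda_K$ does not depend on the lattice. For $\lambda\in\Lambda$ we have $\sigma_N(\lambda)\leq1$, with strict inequality exactly when $\lambda$ is nilpotent on $\ov{N^\circ}$. So $\Supp N:=\Supp\ov{N^\circ}\subseteq\Spec\ov\Lambda$ does not depend on the lattice either. We write $\delta(N)$ for its dimension. The following is a variant of \cite[Theorem 3.3]{AW13}.

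\begin{lem}
If $\ov\Lambda$ is Gorenstein and equidimensional and $N\neq0$, then $j(N)+\delta(N)=\dim\ov\Lambda$.
\end{lem}
\begin{proof}
Put $E^i=\Ext^i_\Lambda(N^\circ,\Lambda)$, $F^i=\Ext^i_{\ov\Lambda}(\ov{N^\circ},\ov\Lambda)$ and $c=\dim\ov\Lambda-\delta(N)$. Since $N^\circ$ is $\pi$-torsionfree, there are exact sequences
\[
0\to E^i/\pi E^i\to F^i\to E^{i+1}[\pi]\to0 .
\]
By the hypothesis on $\ov\Lambda$, we have $F^i=0$ for $i<c$, $\dim F^c=\delta(N)$ and $\dim F^{c+1}<\delta(N)$. Hence $E^i=0$ for $i<c$ by Nakayama's lemma, and $E^c$ is $\pi$-torsionfree. The module $E^{c+1}[\pi]$ embeds in $E^{c+1}/\pi^aE^{c+1}$ for large $a$, so its dimension is at most $\dim F^{c+1}$. Therefore $F^c\to E^{c+1}[\pi]$ is not injective, and $E^c_K\neq0$.
\end{proof}

\subsection{Spectral radii}\label{radii}
We will use repeatedly that for $\lambda,\alpha\in\Lambda$,
\begin{equation}\label{commute}
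\lambda^i\alpha=\sum_{l=0}^i\binom il(\ad\lambda)^l(\alpha)\,\lambda^{i-l},\qquad(\ad\lambda)^l(\alpha)\in\hbar^l\Lambda .
\end{equation}

\begin{lem}
Let $N$ be a $\Lambda_K$-module with finitely many generators $w_j$.
\begin{enumerate}[(i)]
\item For $\lambda\in\Lambda$ we have $\sigma_N(\lambda)\leq\max\{|\hbar|,\ \max_j\limsup_i\|\lambda^iw_j\|^{1/i}\}$.
\item If $s\geq|\hbar|^{1/2}$, then $\{\lambda\in\Lambda:\sigma_N(\lambda)\leq s\}$ is an ideal containing $\hbar\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
For the lattice $\sum\Lambda w_j$, formula \eqref{commute} gives $\|\lambda^i\|\leq\max_{l,j}|\hbar|^l\|\lambda^{i-l}w_j\|$, which proves (i).

For (ii), call a norm on $N$ good if it defines the topology and $\Lambda$ acts by operators of norm at most $1$. Let $s'>s$. Given a good norm and $\lambda\in\Lambda$ with $\sigma_N(\lambda)\leq s$, put $\|w\|'=\sup_{i\geq0}(s')^{-i}\|\lambda^iw\|$. This is an equivalent norm, and $\|\lambda\|'\leq s'$. By \eqref{commute},
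\[
\|\alpha\|'\leq\max\{\|\alpha\|,|\hbar|/s'\}\quad\text{for all }\alpha\in\Lambda .
\]
As $|\hbar|/s'\leq\min\{1,s'\}$, the new norm is good, and any element which had norm at most $s'$ still does. So if also $\sigma_N(\mu)\leq s$, a second application gives a good norm in which both $\lambda$ and $\mu$ have norm at most $s'$. Letting $s'\to s$, we get $\sigma_N(\alpha\lambda+\beta\mu)\leq s$ for all $\alpha,\beta\in\Lambda$. The set in question is thus a left ideal. It clearly contains $\hbar\Lambda$, so it is two-sided.
\end{proof}

\section{Bernstein's inequality for $\hbar$-commutative algebras}

\subsection{Seminorms centred at a closed point}\label{centred}
Recall that a ring generated over a Noetherian subring $S$ by finitely many elements $x_i$, with $[x_i,S]\subseteq S$ and $[x_i,x_j]\in S$, is Noetherian. Indeed, filtering by degree in the $x_i$ gives a graded ring which is a quotient of a polynomial ring over $S$.

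\begin{defn}
Let $\Gamma$ be an $R$-algebra, $I$ an ideal of $\Gamma$, and $G$ a $\pi$-torsionfree $\Gamma$-module. A seminorm $q$ on $G_K$ is \emph{centred at $I$} if it is non-zero, $q\leq1$ on $G$, and there is an integer $e\geq1$ such that for all $w\in G_K$,
\[
q(\gamma w)\leq q(w)\quad(\gamma\in\Gamma),\qquad q(\gamma w)\leq|\pi|\,q(w)\quad(\gamma\in I^e).
\]
\end{defn}

If $\gamma$ is a unit modulo $I$, then it is a unit modulo $I^e$, and it follows that $q(\gamma w)=q(w)$.

\begin{lem}
Suppose that $\Gamma$ is Noetherian with $[\Gamma,\Gamma]\subseteq\pi^2\Gamma$, that $\pi\in I$, and that $G$ is finitely generated and $\pi$-torsionfree with $IG\neq G$. Then $G_K$ has a seminorm centred at $I$.
\end{lem}
\begin{proof}
Let $g_1,\dots,g_l$ generate $I$. The Rees ring $\bigoplus I^jt^j$ is generated over the Noetherian ring $\Gamma[\pi t]$ by the $g_it$, so it is Noetherian by the criterion above. Hence the submodule $\bigoplus(\pi G\cap I^jG)t^j$ of $\bigoplus I^jGt^j$ is generated in degrees at most $e$, for some $e\geq1$. This gives the Artin--Rees inclusion
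\[
\pi G\cap I^{j+e}G\subseteq\pi I^jG\quad\text{for all }j\geq0 .
\]
Put $Q=\sum_{j\geq0}\pi^{-j}I^{ej}G$ and $q(w)=\inf\{|c|:w\in cQ\}$. We have $G\subseteq Q$, $\Gamma Q\subseteq Q$ and $I^eQ\subseteq\pi Q$. To see that $q\neq0$, it suffices to prove that $G\cap\pi Q\subseteq IG$.

Write $w\in G\cap\pi Q$ as $\sum_{j=0}^J\pi^{-j}w_j$ with $w_j\in I^{ej+1}G$ and $J$ minimal. If $J\geq1$, multiplying by $\pi^J$ shows that $w_J\in\pi G$. Then $w_J\in\pi I^{e(J-1)+1}G$, contrary to minimality. So $J=0$ and $w\in IG$.
\end{proof}

We now apply the Lemma on a blow-up, in order to bound a given element from below.

\begin{prop}
Let $N$ be a finitely generated $\Lambda_K$-module with lattice $N^\circ$, and let $h\in\Lambda$. Suppose that $\sigma_N(h)\geq|\pi|^a$ for an integer $a\geq0$ with $\hbar\in\pi^{a+2}R$. Then there are a maximal ideal $I\ni\pi$ of $\Lambda$ and a seminorm $q$ on $N$ centred at $I$ such that $q(hw)\geq|\pi|^aq(w)$ for all $w\in N$.
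\end{prop}
\begin{proof}
Let $J=\pi^a\Lambda+\Lambda h$, a two-sided ideal, and put
\[
\Gamma=\bigoplus_{j\geq0}J^jt^j\subseteq\Lambda[t],\qquad G=\Gamma N^\circ=\bigoplus_{j\geq0}J^jN^\circ t^j .
\]
The ring $\Gamma$ is generated by $\Lambda$, the central element $\pi^at$, and $ht$, and we have $[ht,\Lambda]\subseteq\pi^2(\pi^at)\Lambda$. Thus $\Gamma$ is Noetherian, $\Gamma/\pi^2\Gamma$ is commutative, and $\ov\Gamma$ is a finitely generated $\kappa$-algebra.

We claim that $ht$ is not nilpotent on $\ov G$. Otherwise $(ht)^iG\subseteq\pi G$ for some $i\geq1$, so that $h^{il}N^\circ\subseteq\pi^lJ^{il}N^\circ$ for all $l$. Since $J^j=\sum_{b\leq j}\pi^{a(j-b)}\Lambda h^b$, the operator norms on $N$ satisfy
\[
\|h^{il}\|\leq|\pi|^l\max_{b\leq il}|\pi|^{a(il-b)}\|h^b\| .
\]
Taking $l$th roots and using $|\pi|^a\leq\sigma_N(h)$, we find $\sigma_N(h)^i\leq|\pi|\sigma_N(h)^i$, which is absurd.

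By the Nullstellensatz, $\Gamma$ therefore has a maximal ideal $I'\ni\pi$ with $I'G\neq G$ and $ht\notin I'$. The field $\Gamma/I'$ is finite over $\kappa$, so $I=I'\cap\Lambda$ is maximal. The Lemma gives a seminorm $q$ on $G_K$ centred at $I'$. Its restriction to $N$ is non-zero because $G=\Gamma N^\circ$, so this restriction is centred at $I$. Finally, $ht$ is a unit modulo $I'$, whence
\[
|\pi|^aq(w)=q(\pi^a\cdot ht\cdot w)=q(\pi^at\cdot hw)\leq q(hw).\qedhere
\]
\end{proof}

\subsection{A lower bound for polynomials}\label{lower}
Fix $z_1,\dots,z_m,y_1,\dots,y_m\in\Lambda$ and a corresponding $m$-minor $h$. Put $\theta=|\hbar|/\varpi$. For $P=\sum c_\alpha Y^\alpha\in K[Y_1,\dots,Y_m]$, we define
\[
P(y)=\sum c_\alpha y_1^{\alpha_1}\cdots y_m^{\alpha_m}\in\Lambda_K .
\]
We call $P$ \emph{primitive} if $\max|c_\alpha|=1$. We first record a chain rule.

\begin{lem}
Let $D$ be an $R$-linear derivation of $\Lambda$. There are $\lambda_\beta\in\Lambda$ such that for all $P$,
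\[
D(P(y))=\sum_{j=1}^mD(y_j)\,(\partial_jP)(y)+\sum_{|\beta|\geq2}\frac{\hbar^{|\beta|-1}}{\beta!}\lambda_\beta\,(\partial^\beta P)(y).
\]
Moreover $|\hbar^{|\beta|-1}/\beta!|\leq\theta^{|\beta|-1}$.
\end{lem}
\begin{proof}
For any $x\in\Lambda$, the Leibniz rule and \eqref{commute} give
\[
D(x^a)=\sum_{b\geq1}\binom ab(\ad x)^{b-1}(Dx)\,x^{a-b}.
\]
Apply this to each factor of the ordered monomial $y^\alpha$, and move the coefficients to the left with \eqref{commute}. The result is
\[
D(y^\alpha)=\sum_{\beta\neq0}\binom\alpha\beta(\ad y_1)^{\beta_1}\cdots(\ad y_{j-1})^{\beta_{j-1}}(\ad y_j)^{\beta_j-1}(Dy_j)\;y^{\alpha-\beta},
\]
where $j$ is the last index with $\beta_j\neq0$. The iterated commutator lies in $\hbar^{|\beta|-1}\Lambda$ and does not depend on $\alpha$. The final assertion follows from $|b!|\geq\varpi^{b-1}$ for $b\geq1$.
\end{proof}

\begin{prop}
Let $s\leq1$ satisfy $\theta<s^3$. Let $\nu$ be a seminorm on $\Lambda_K$ with $0<\nu(1)\leq1$, such that
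\[
\nu(\alpha\lambda\beta)\leq\nu(\lambda)\quad\text{and}\quad\nu(h\lambda)\geq s\,\nu(\lambda)\qquad(\alpha,\beta\in\Lambda,\ \lambda\in\Lambda_K).
\]
Then there is $c>0$ such that $\nu(P(y))\geq c^{1+\deg P}$ for every primitive $P$.
\end{prop}
\begin{proof}
As $\theta/s<s^2$, we can choose real numbers $S$ and $T$ with $0<S<s$ and $\theta/s<T<Ss$. The derivations $D_i=\{z_i,-\}$ preserve $\Lambda$ and satisfy $\nu(D_i\lambda)\leq|\hbar|^{-1}\nu(\lambda)$. We first pass to a seminorm in which they are smaller. Put
\[
\nu'(\lambda)=\sup\{S^l\,\nu(D_{i_1}\cdots D_{i_l}\lambda):l\geq0,\ 1\leq i_1,\dots,i_l\leq m\}.
\]
Since $\nu\leq1$ on $\Lambda$, this is finite. Separating the words of length at least $l$ from the shorter ones, we see that
\begin{equation}\label{interp}
\nu'(\lambda)\leq\max\{S^l,\ |\hbar|^{-l}\nu(\lambda)\}\qquad(\lambda\in\Lambda,\ l\geq0).
\end{equation}
We have $\nu'(1)=\nu(1)$, and we claim that for $\alpha\in\Lambda$ and $\lambda\in\Lambda_K$,
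\begin{equation}\label{nuprime}
\nu'(D_i\lambda)\leq S^{-1}\nu'(\lambda),\qquad\nu'(\alpha\lambda)\leq\nu'(\lambda),\qquad\nu'(h\lambda)\geq s\,\nu'(\lambda).
\end{equation}
The first inequality is clear. If $W$ is a word of length $l$ in the $D_i$, then $W(\alpha\lambda)-\alpha W(\lambda)$ is a left $\Lambda$-linear combination of elements $W'(\lambda)$ with $W'$ shorter than $W$. So
\[
S^l\nu\bigl(W(\alpha\lambda)-\alpha W(\lambda)\bigr)\leq S\nu'(\lambda).
\]
This gives the second inequality. For $\alpha=h$ it gives $s\nu'(\lambda)\leq\max\{\nu'(h\lambda),S\nu'(\lambda)\}$, and the third follows as $S<s$.

Lifting the adjugate matrix from $\Lambda/\hbar\Lambda$, we obtain $\alpha_{ki}\in\Lambda$ such that $\sum_i\alpha_{ki}D_i(y_j)$ is congruent modulo $\hbar$ to $h$ if $j=k$, and to $0$ otherwise. Multiply the identity of the Lemma for $D_i$ on the left by $\alpha_{ki}$ and sum over $i$. Writing $\nu'(P)$ for $\nu'(P(y))$ and using \eqref{nuprime}, we get for every polynomial $P$
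\[
s\,\nu'(\partial_kP)\leq\max\Bigl\{S^{-1}\nu'(P),\ |\hbar|\max_j\nu'(\partial_jP),\ \max_{|\beta|\geq2}\theta^{|\beta|-1}\nu'(\partial^\beta P)\Bigr\}.
\]
Now fix a primitive $P$, and put $u_l=T^l\max_{|\beta|=l}\nu'(\partial^\beta P)$. Applied to the derivatives of $P$ of order $l$, the last inequality becomes
\[
u_{l+1}\leq\max\Bigl\{\frac{T}{Ss}\,u_l,\ \frac{|\hbar|}{s}\,u_{l+1},\ \max_{b\geq2}\frac1s\Bigl(\frac\theta T\Bigr)^{b-1}u_{l+b}\Bigr\}.
\]
Every coefficient on the right is less than $1$, and only finitely many $u_l$ are non-zero. A positive maximum of the sequence therefore cannot be attained at a positive index. Hence $u_0\geq u_l$ for all $l$.

Choose $\beta$ of maximal degree such that the coefficient $c_\beta$ of $P$ is a unit. Then $(\partial^\beta P)(y)/\beta!\in c_\beta+\pi\Lambda$, so $\nu'(\partial^\beta P)=|\beta!|\,\nu(1)$. It follows that
\[
\nu'(P)=u_0\geq u_{|\beta|}\geq(T\varpi)^{\deg P}\nu(1).
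\]
There is an integer $C$, independent of $P$, such that $S^l$ is smaller than the right hand side for $l=C(1+\deg P)$. For this $l$, \eqref{interp} yields $\nu(P(y))\geq|\hbar|^l(T\varpi)^{\deg P}\nu(1)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}\label{count}
\begin{prop}
Let $N$ be a finitely generated $\Lambda_K$-module with lattice $N^\circ$, and let $q$ be a seminorm on $N$ centred at a maximal ideal $I\ni\pi$. Let $h$ be an $m$-minor such that $q(hw)\geq s\,q(w)$ for all $w\in N$, where $\theta<s^3\leq1$. Then the dimension $\delta$ of $\Supp N$ at $I$ satisfies $2\delta\geq m$.
\end{prop}
\begin{proof}
Note that $I\in\Supp N$, since $IN^\circ=N^\circ$ would force $q=0$. The seminorm
\[
\nu(\lambda)=\sup_{w\in N^\circ}q(\lambda w)
\]
satisfies the hypotheses of Proposition \ref{lower}.

Let $e$ be as in Definition \ref{centred}, and put $V_k=N^\circ/I^{ek}N^\circ$. This is an $R$-module of finite length. It is generated by $\mu_k=\dim_\kappa\ov{V_k}$ elements, and $\mu_k=O(k^\delta)$ by the Hilbert--Samuel theorem for the $\ov\Lambda$-module $\ov{N^\circ}$. Since $\End_R(V_k)$ embeds in $V_k^{\mu_k}$ and $R$ is a principal ideal domain, every submodule of $\End_R(V_k)$ is generated by $\mu_k^2$ elements.

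Choose $l_k=O(k^{2\delta/m})$ with $\binom{l_k+m}{m}>\mu_k^2$, and consider the $R$-linear map
\[
R[Y_1,\dots,Y_m]_{\leq l_k}\to\End_R(V_k),\qquad P\mapsto P(y).
\]
Its image needs fewer generators than its source, so its kernel contains a primitive polynomial $P_k$. Then $P_k(y)N^\circ\subseteq I^{ek}N^\circ$, and Proposition \ref{lower} gives
\[
c^{1+\deg P_k}\leq\nu(P_k(y))\leq|\pi|^k .
\]
Thus $l_k$ grows at least linearly in $k$, which forces $2\delta\geq m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Extending scalars to $K(\pi^{1/l})$ changes neither $\ov\Lambda$, nor $\Supp N$, nor spectral radii. So we may take $|\pi|$ as close to $1$ as we wish, and we assume that $|\pi|^2\geq\theta^{2/3}$. In particular $\hbar\in\pi^2R$.

For (i), let $I$ be a closed point of $\Supp N$ at which the bracket has rank $m>0$. Some $m$-minor $h$ is a unit modulo $I$. Lemma \ref{centred} gives a seminorm $q$ on $N$ centred at $I$, and $q(hw)=q(w)$. Now apply the Proposition with $s=1$.

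For (ii), suppose that an $m$-minor $h$ has $\sigma_N(h)>\theta^{1/3}$. After a further extension there is an integer $a\geq0$ with $\theta^{1/3}<|\pi|^a\leq\sigma_N(h)$, and then $|\hbar|\leq\theta\leq|\pi|^{a+2}$. Proposition \ref{centred} provides a seminorm to which the Proposition above applies with $s=|\pi|^a$. Hence $m\leq2\delta(N)$.
\end{proof}

\section{Bernstein's inequality for Lie algebroids}

\subsection{Review}\label{review}
Let $X=\Sp A$ be a smooth affinoid $K$-space, and let $L$ be a $(K,A)$-Lie algebra of rank $r$ with a smooth Lie lattice $\cL$. Thus $\cL$ is a finitely generated projective module over an affine formal model $\A$ of $A$ which spans $L$, is closed under the bracket and preserves $\A$. Put
\[
\Lambda_n=\widehat{U_{\A}(\pi^n\cL)},\qquad U_n=(\Lambda_n)_K,\qquad\w{U(L)}=\varprojlim U_n ,
\]
where the hat denotes $\pi$-adic completion. The limit is a Fr\'echet--Stein algebra \cite{AW19}. For a coadmissible module $M$ we write $M_n=U_n\otimes_{\w{U(L)}}M$. By \cite[Lemma 8.4]{ST} we have $j(M_n)\geq j(M)$, with equality for large $n$. The dimension of \cite[\S5.1]{ABW} is
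\[
d(M)=\dim X+r-j(M).
\]

By Rinehart's theorem, $\gr U(\cL)=\Sym\cL$, and this is a Poisson algebra. Given $f\in\Sym^i\cL$, choose a lift $\tilde f\in F_iU(\cL)$ and put $f_n=\pi^{ni}\tilde f\in\Lambda_n$. The class of $f_n$ modulo $\pi^n$ is independent of the lift. For $n\geq1$ the algebra $\Lambda_n$ is $\pi^n$-commutative, and $f\mapsto f_n$ induces an isomorphism of Poisson algebras
\begin{equation}\label{symbol}
\Sym\cL/\pi^n\Sym\cL\cong\Lambda_n/\pi^n\Lambda_n .
\end{equation}

Let $L^*$ be the set of closed points of $\Spec\Sym L$, that is, the set of points of the dual vector bundle. For $\xi\in L^*$, the rank $\rk(\xi)$ is the largest $m$ such that some determinant $\det(\{f_i,g_j\})_{1\leq i,j\leq m}$ is non-zero at $\xi$. By multilinearity it suffices to take homogeneous $f_i,g_j\in\Sym\cL$. We call the resulting determinants $h$ the \emph{$m$-minors of $\cL$}. They are homogeneous, and $h_n$ is an $m$-minor of $\Lambda_n$ by \eqref{symbol}.

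\subsection{The characteristic cone}\label{cone}
\begin{defn}
Let $M$ be a coadmissible $\w{U(L)}$-module. An element $f\in\Sym^iL$, with lift $\tilde f\in F_iU(L)$, \emph{vanishes on $M$} if
\[
\lim_{n\to\infty}|\pi|^{ni}\sigma_{M_n}(\tilde f)=0 .
\]
The \emph{characteristic cone} $\Ch(M)\subseteq L^*$ is the set of common zeros of all such $f$.
\end{defn}

For $f\in\Sym^i\cL$ the condition reads $\sigma_{M_n}(f_n)\to0$. By Lemma \ref{radii}.(ii) and \eqref{symbol}, it is independent of the lift, and the elements satisfying it are the homogeneous elements of a graded ideal.

\begin{lem}
\leavevmode
\begin{enumerate}[(i)]
\item Whether $f$ vanishes on $M$ does not depend on $\A$ and $\cL$.
\item If $M\neq0$, then $\Ch(M)\neq\emptyset$.
\item If $M=\w{U(L)}\otimes_{U(L)}E$ for a finitely generated $U(L)$-module $E$, then $\Ch(M)$ is the characteristic variety of $E$.
\end{enumerate}
\end{lem}
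\begin{proof}
By rescaling we may assume throughout that $f\in\Sym^i\cL$.

For (i), let $\A',\cL'$ be another choice, giving modules $M'_n$. Choose $c$ with $\pi^c\A'\subseteq\A$ and $\pi^c\cL'\subseteq\cL$. Then $U(\pi^{n+c}\cL')\subseteq\pi^{-c}U(\pi^n\cL)$, so there is a bounded $U(L)$-linear map $M'_{n+c}\to M_n$ whose image generates $M_n$. Lemma \ref{radii}.(i) gives
\[
\sigma_{M_n}(f_n)\leq\max\{|\pi|^n,\ |\pi|^{ni}\sigma_{M'_{n+c}}(\tilde f)\},
\]
and we conclude by symmetry.

For (ii), note that $M_n\neq0$ for large $n$, so $1$ does not vanish on $M$.

For (iii), choose generators $w_j$ of $E$, and give $E_n=\sum_jU(\pi^n\cL)w_j$ the filtration they define. The $\pi$-adic completion of $E_n$ is a lattice in $M_n$. Let $G$ be the quotient of $\gr E_0$ by its $\pi$-torsion, so that the characteristic variety of $E$ is $\Supp G_K$. By \cite[Lemma 3.1]{ABW}, for large $n$ there is an isomorphism $\gr E_n\cong G$ under which the symbol of $f_n$ acts as $f$.

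Suppose that $f^l$ kills $G_K$. Then $\tilde f^lw_j\in\pi^{-c}F_{il-1}E_0$ for some $c\geq0$ and all $j$. As $\Lambda_n/\pi^n\Lambda_n$ is commutative, we get $f_n^lE_n\subseteq\pi^{n-c}E_n$, so $f$ vanishes on $M$.

Otherwise $f(\xi)\neq0$ at a closed point $\xi$ of the cone $\Supp G_K$, and we may rescale $\xi$ so that $|x(\xi)|\leq1$ for all $x\in\cL$. The image of $G$ in the fibre at $\xi$ is then bounded, and some homogeneous $g\in G$ has non-zero image. So $\|f^lg\|\geq c'|f(\xi)|^l$ for the norm defined by $G$, with $c'>0$. Since $\gr E_n$ is $\pi$-torsionfree, the norm of an element of $E_n$ is at least the norm of its symbol. Thus $\sigma_{M_n}(f_n)\geq|f(\xi)|$ for large $n$, and $f$ does not vanish on $M$.
\end{proof}

\subsection{Symplectic leaves}\label{leaves}
\begin{prop}
Let $M$ be a non-zero coadmissible $\w{U(L)}$-module, and let $m>2d(M)$. Then every $m$-minor $h$ of $\cL$ vanishes on $M$.
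\end{prop}
\begin{proof}
By \cite[Proposition 4.2]{ABW}, $X$ has a finite covering by affinoid subdomains $X_s$ with Gorenstein affine formal models $\A_s$ containing the image of $\A$. By Lemma \ref{cone}.(i) we are free to replace $\cL$ by $\pi^c\cL$, and $h$ by a scalar multiple. As in the proof of \cite[Theorem 4.3]{ABW}, we may thus assume that $\cL$ preserves each $\A_s$, and that the $X_s$ and their intersections are $\pi^n\cL$-accessible for all $n$. Put
\[
\Lambda_{n,s}=\widehat{U(\A_s\otimes_{\A}\pi^n\cL)},\qquad N_s=(\Lambda_{n,s})_K\otimes_{U_n}M_n .
\]
We need two consequences of accessibility. Each $(\Lambda_{n,s})_K$ is flat over $U_n$ on both sides \cite[Theorem 4.9]{AW19}, and the localisation of $M_n$ satisfies the sheaf axiom for the covering $(X_s)$ \cite[\S5.1]{AW19}.

Flatness gives $j(N_s)\geq j(M_n)\geq j(M)$. For $n\geq1$, the ring $\ov{\Lambda_{n,s}}$ is the symmetric algebra of a projective $\ov{\A_s}$-module of rank $r$. It is therefore Gorenstein and equidimensional of dimension $\dim X+r$. So Lemma \ref{grade} shows that $\delta(N_s)\leq d(M)$ whenever $N_s\neq0$. For large $n$, Theorem \ref{thmB}.(ii) now gives
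\[
\sigma_{N_s}(h_n)\leq(|\pi|^n/\varpi)^{1/3}\quad\text{for all }s .
\]
By the sheaf axiom and the open mapping theorem, $M_n$ is a closed subspace of $\bigoplus_sN_s$. Hence $\sigma_{M_n}(h_n)$ obeys the same bound, and tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}.(i) and (ii)]
Part (i) follows from the Proposition and Lemma \ref{cone}.(ii). For (ii), let $\xi\in\Ch(M)$ lie over $x\in X$. There are $a_1,\dots,a_\rho\in A$ and $\eta_1,\dots,\eta_\rho\in L$ such that the matrix $B=(\eta_i(a_j))$ is invertible at $x$. As $\{a_i,a_j\}=0$, the matrix of Poisson brackets of these $2\rho$ elements has determinant $(\det B)^2$. So $\rk(\xi)\geq2\rho$, and (i) applies.
\end{proof}

\subsection{Lie algebras and distribution algebras}\label{groups}
Now let $A=K$, so that $L=\g$ is a finite-dimensional Lie algebra and $\rk(\xi)$ is the dimension of the coadjoint orbit of $\xi$.

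\begin{prop}
Suppose that $\rk(\xi)\geq2\rho>0$ for every non-zero $\xi\in L^*$. There is $n_0$ such that for $n\geq n_0$, every non-zero finitely generated $U_n$-module $N$ has $\delta(N)=0$ or $\delta(N)\geq\rho$.
\end{prop}
\begin{proof}
The $2\rho$-minors of $\cL$ have no common zero except the origin. By the Nullstellensatz there are $a,l\geq1$ such that, for each $x$ in a basis of $\cL$, the element $\pi^ax^l$ lies in the ideal of $\Sym\cL$ generated by these minors. Choose $n_0$ with $(|\pi|^{n_0}/\varpi)^{1/3}<|\pi|^a$.

Let $n\geq n_0$ and $\delta(N)<\rho$. Theorem \ref{thmB}.(ii), Lemma \ref{radii}.(ii) and \eqref{symbol} give
\[
|\pi|^a\sigma_N(x_n)^l\leq(|\pi|^n/\varpi)^{1/3}<|\pi|^a .
\]
So every $x_n$ is nilpotent on $\ov{N^\circ}$, and $\Supp N$ is the origin.
\end{proof}

For a non-zero coadmissible module $M$ and large $n$ we have $d(M)=\delta(M_n)$ by Lemma \ref{grade}. This proves Theorem \ref{thmA}.(iii). The next statement is \cite[Theorem 2]{AJ} without its assumption that $p$ is odd and very good.

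\begin{cor}
Let $F\subseteq K$ be a finite extension of $\mathbb{Q}_p$, for any prime $p$. Let $G$ be a compact locally $F$-analytic group with semisimple Lie algebra, and let $2\rho$ be the least dimension of a non-zero coadjoint orbit over $\ov K$. For every non-zero coadmissible $D(G,K)$-module $M$, the canonical dimension $\dim G-j(M)$ is either zero or at least $\rho$.
\end{cor}
\begin{proof}
If $S'$ is a crossed product of a ring $S$ with a finite group, then $S'$ is free over $S$ and coinduced from $S$. Hence $\Ext^i_{S'}(N,S')\cong\Ext^i_S(N,S)$ for every $S'$-module $N$, so grades over $S'$ and $S$ agree. In particular we may replace $G$ by an open normal subgroup, and assume that it is open in the group of $F$-points of an algebraic group.

By \cite[\S6.2 and Theorem 6.5.1]{ArdEq}, $D(G,K)$ then has a Fr\'echet--Stein presentation whose $n$th term $D_n$ is a crossed product of $U_n$ with a finite group, for a suitable Lie lattice in $\g=K\otimes_F\mathrm{Lie}(G)$. The module $N=D_n\otimes_{D(G,K)}M$ is finitely generated over $U_n$. For large $n$ its grade is $j(M)$, by \cite[Lemma 8.4]{ST}. So $\dim G-j(M)=\delta(N)$ by Lemma \ref{grade}, and the Proposition applies.
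\end{proof}

\section{Examples}

\subsection{Equality in Theorem \ref{thmA}}\label{sharp}
For the tangent sheaf, equality holds for every non-zero weakly holonomic module. At the other extreme, let $\g$ be a finite-dimensional Lie algebra over $K$. Let $\xi\colon\g\to K$ be a linear form with a polarisation $\p$, that is, a subalgebra of codimension $\frac12\rk(\xi)$ with $\xi([\p,\p])=0$. Assume that $\xi|_\p\neq0$, and put
\[
M=\prod_{i\geq0}\w{U(\g)}\otimes_{U(\p)}K_{\pi^{-i}\xi}.
\]
We claim that $\xi\in\Ch(M)$ and $d(M)=\frac12\rk(\xi)$.

If $x\in\p$ and $\xi(x)\neq0$, then $x-\pi^{-i}\xi(x)$ is a unit in $U_n$ for large $i$. So only finitely many factors survive over each $U_n$, and $M$ is coadmissible. The generator of each factor is an eigenvector for $\p$, so $\delta(M_n)\leq\dim\g/\p$. Thus $d(M)\leq\frac12\rk(\xi)$, and it remains to show that $\xi\in\Ch(M)$.

Let $f\in\Sym^l\g$ with $f(\xi)=1$. Choose a basis $x_1,\dots,x_r$ of $\g$ in which $\xi=(1,0,\dots,0)$, and rescale $x_2,\dots,x_r$ so that $f\in x_1^l+\pi R[x_1,\dots,x_r]$. By Lemma \ref{cone}.(i) we may use the Lie lattice $\cL=\pi^c\sum Rx_j$, for $c$ large. Take the $\pi^{n+c}x_j$ as coordinates on $\Spec\ov{\Lambda_n}$. By the Poincar\'e--Birkhoff--Witt theorem, the support of the summand of $M_n$ with $i=n+c$ is an affine subspace through $(1,0,\dots,0)$. The reduction of $\pi^{(n+c)l}\tilde f$ is non-zero at this point, so $|\pi|^{nl}\sigma_{M_n}(\tilde f)=|\pi|^{-cl}$ for all large $n$. Hence $f$ does not vanish on $M$, which proves the claim.

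For $\g=K$ this gives a module with $d(M)=0$ and $\dim\Ch(M)=1$.

\subsection{The bound on $\hbar$}
Suppose that $\kappa$ has characteristic $p$ and that $K$ contains a primitive $p$th root of unity $\zeta$. Put $\hbar=\zeta-1$, so that $|\hbar|=\varpi$. Let $\Lambda$ be the $\pi$-adic completion of the $R$-algebra with invertible generators $y,z$ and relation $zy=\zeta yz$. It is $\hbar$-commutative, and $\{z,y\}=yz$ is a unit, so the bracket on $\ov\Lambda$ has rank two everywhere. However, $\Lambda$ acts on $R[y]/(y^p-1)$ by $z\cdot y^i=\zeta^iy^i$. The resulting $\Lambda_K$-module has support of dimension zero, so Theorem \ref{thmB}.(i) fails for $|\hbar|=\varpi$.

\section{Zariski open embeddings: The case of codimension two}

\subsection{Taylor series with parameters}\label{taylor}
Let $B=\Sp K\langle t\rangle$ and $\partial=\partial/\partial t$, and write $B_\epsilon=\{|t|\leq|\epsilon|\}$ for $0\neq\epsilon\in R$. Let $S$ be a smooth affinoid, $\mathrm{pr}$ the projection to $S$, and $\E$ an integrable connection on $S\times B$. The next lemma is standard. What matters for us is that the radius depends only on $C$.

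\begin{lem}
Suppose that $\|\partial^i\|=O(C^i)$ on the Banach space $\E(S\times B)$, where $C\geq1$. Let $C|\epsilon|<\varpi$, and let $b\in K$ with $|b|\leq|\epsilon|$. Over $S\times B_\epsilon$ there is a unique isomorphism of connections $\mathrm{pr}^*(\E|_{t=b})\to\E$ which is the identity along $t=b$.
\end{lem}
\begin{proof}
For $w\in\E(S\times B)$, the series
\[
\tau(w)=\sum_{i\geq0}\frac{(b-t)^i}{i!}\,\partial^iw
\]
converges in $\E(S\times B_\epsilon)$. We have $\partial\tau(w)=0$, $\tau((t-b)w)=0$ and $\tau(w)\equiv w$ modulo $t-b$. Moreover $\tau$ commutes with functions and vector fields on $S$. So it induces a morphism of connections which is the identity along $t=b$. A morphism of connections has locally constant rank, and each connected component of $S\times B_\epsilon$ meets $t=b$. This gives both bijectivity and uniqueness.
\end{proof}

\begin{cor}
Every horizontal section of $\E$ over $S\times(B\setminus\{0\})$ extends uniquely to $S\times B$.
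\end{cor}
\begin{proof}
The operator $\partial$ is bounded, so the Lemma applies with $b=0$ and $\epsilon$ small. Over $S\times(B_\epsilon\setminus\{0\})$ the section becomes a Laurent series in $t$ with coefficients in $\E|_{t=0}(S)$. It is killed by $\partial$, so it is constant in $t$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
Let $Z=X\setminus U$, with its reduced structure. By the Riemann extension theorem in codimension two \cite[Satz 1.6]{Lut}, we have $j_*\cO_U=\cO_X$. So any extension of $\M$ equals $j_*\M$. This gives uniqueness, and shows that existence is local on $X$.

We can first extend over the complement of the singular locus of $Z$, and then use induction on $\dim Z$. So we may assume that $Z$ is smooth. By Kiehl's tubular neighbourhood theorem \cite[Theorem 1.18]{Kiehl}, we are reduced to the case
\[
X=Y\times B^c,\qquad Z=Y\times\{0\},\qquad c\geq2,
\]
with $Y$ a smooth affinoid. Let $t_1,\dots,t_c$ be the coordinates on $B^c$. Write $X=S\times B$, where the last factor has coordinate $t=t_c$, and put
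\[
S_l=\{|t_1|\geq|\pi|^l\}\subseteq S,\qquad T=\{|t|=1\}\subseteq B .
\]
The affinoids $S\times T$ and $S_l\times B$ all lie in $U$.

Let $C\geq1$ bound the norm of $\partial$ on $\M(S\times T)$. The module $\M(S_l\times T)$ is generated by finitely many sections over $S\times T$, and $\partial$ has norm at most $1$ on $\cO(S_l\times T)$. By the Leibniz rule, $\|\partial^i\|=O(C^i)$ on $\M(S_l\times T)$. Next, $\cO(S_l\times B)\to\cO(S_l\times T)$ is an isometry and $\M(S_l\times B)$ is projective. Hence $\M(S_l\times B)$ is a closed subspace of $\M(S_l\times T)$, and $\|\partial^i\|=O(C^i)$ on $\M(S_l\times B)$ too. The implied constant depends on $l$, but $C$ does not.

Choose $\epsilon\neq0$ with $C|\epsilon|<\varpi$. The slice $S\times\{\epsilon\}$ lies in $U$, so
\[
\M'=\mathrm{pr}^*(\M|_{t=\epsilon})
\]
is an integrable connection on the whole of $X'=S\times B_\epsilon$. Lemma \ref{taylor} with $b=\epsilon$ gives compatible isomorphisms $\M'\to\M$ over the $S_l\times B_\epsilon$. They glue to an isomorphism $\varphi$ over $X'\cap\{t_1\neq0\}$.

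The space $U\cap X'$ is admissibly covered by $X'\cap\{t_1\neq0\}$ and the affinoids $X'\cap\{|t_i|\geq|\pi|^l\}$, for $i\geq2$ and $l\geq0$. Each of these affinoids is the product of a smooth affinoid with the $t_1$-disc. Regard $\varphi$ and $\varphi^{-1}$ as horizontal sections of the $\mathcal{H}om$ connections, and apply Corollary \ref{taylor} in the variable $t_1$. It shows that $\varphi$ extends to an isomorphism over $U\cap X'$.

Finally, $X'$ and $\{|t|\geq|\epsilon|\}\subseteq U$ form an admissible covering of $X$. So $\M'$ and $\M$ glue to an integrable connection on $X$ extending $\M$. The assertion about $\mathrm{R}^ij_*\M$ now follows from \cite[Theorem C]{ABW}, as recalled in the introduction.\qed

\end{document}
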